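\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rl}{R_{\mathrm{loc}}}
\newcommand{\Rall}{\mathsf{R}}
\newcommand{\Rlin}{\mathsf{R}^{\mathrm{lin}}}
\newcommand{\Rdis}{\mathsf{R}^{\mathrm{dis}}}
\newcommand{\Llin}{\mathsf{L}^{\mathrm{lin}}}
\newcommand{\Ldis}{\mathsf{L}^{\mathrm{dis}}}

\title{Locally recoverable codes at low rates: the price of locality and the gain from overlapping repair groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

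\begin{document}
\maketitle

\begin{abstract}
We study the rate of $q$-ary $(r,\delta)$-locally recoverable codes (LRCs) as the relative distance approaches $1-1/q$. For $2\le\delta\le q(r-1)$ we show that, to first order, locality divides the Gilbert--Varshamov lower bound and the McEliece--Rodemich--Rumsey--Welch upper bound by the same number,
$\mu=\max\{1,\delta-(q-1)(r-1)\}$. The upper bound covers nonlinear codes with arbitrary repair groups. For list decoding of linear LRCs our bounds match, and the capacity is asymptotically $1/\mu$ times the unrestricted capacity. The codes attaining the lower bound have overlapping repair groups, and in general this cannot be avoided. Over every finite field there are parameters for which linear LRCs have strictly larger asymptotic rate than all linear LRCs with disjoint repair groups and the same relative distance. The ratio of the two rates can be $\Omega(q^2/\log^2 q)$.
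\end{abstract}

\section{Introduction}

In an $(r,\delta)$-locally recoverable code (LRC), each symbol belongs to a repair group of at most $r+\delta-1$ symbols on which the code has distance at least $\delta$~\cite{GHSY,PKLK}. The central quantitative question about these codes is how much rate the repair groups cost when the alphabet and the global distance are prescribed.

The general upper bounds come from shortening~\cite{CM,Grezet} and from linear programming (LP). Li, Wei, and Xiong~\cite{LWX} used local moment identities to obtain an LP that allows nonlinear codes and overlapping groups. It extends the LP of Gruica, Jany, and Ravagnani~\cite{GJR} and was strengthened by Kang and Xiong~\cite{KX}. These programs are evaluated at finite lengths. Much of the remaining theory treats \emph{disjoint} repair groups. The Gilbert--Varshamov (GV) type bounds of~\cite{CM,TBF,BTV} are proved inside a direct sum of local codes. The product-scheme LP of Agarwal, Barg, Hu, Mazumdar, and Tamo~\cite{ABHMT} requires disjoint groups, and the asymptotic upper bounds of~\cite{ABHMT} and of Roth~\cite{Roth} become weaker without that hypothesis.

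This leaves two basic questions. First, is there a range of positive relative distances in which the cost of $(r,\delta)$-locality can be identified for general LRCs over a fixed alphabet? Second, is disjointness only a convenience, or can overlapping groups give a larger asymptotic rate? At relative distance zero they cannot, as the greedy argument of~\cite[Theorem~1]{ABHMT} shows. To our knowledge the question was open at positive relative distance.

\smallskip
\noindent\textbf{Our contribution.}
We answer both questions at low rates. Write the relative distance as $(1-1/q)(1-s)$ and put $\gamma(s)=(q-1)s^2/(2\ln q)$. Without locality, the GV and McEliece--Rodemich--Rumsey--Welch (MRRW) bounds place the optimal rate between $(1-o(1))\gamma(s)$ and $(1+o(1))\gamma(s)\ln(1/s)$ as $s\to0$. For $2\le\delta\le q(r-1)$, Theorem~\ref{thm:main} shows that the optimal rate $\Rall(s)$ of general $(r,\delta)$-LRCs satisfies
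\[
(1-o(1))\frac{\gamma(s)}{\mu}\le \Rall(s)\le(1+o(1))\frac{\gamma(s)\ln(1/s)}{\mu},
\qquad \mu=\max\{1,\delta-(q-1)(r-1)\}.
\]
Outside this range of $\delta$, linear local codes are repetition codes. The upper bound improves the shortening bound by the factor $\mu$. The lower bound can improve the GV-type bounds based on linear local codes by an arbitrarily large factor over every field. For binary $(3,3)$-LRCs the factor is already $9/5$. For list decoding of linear LRCs the logarithm disappears, and the capacity is $(1+o(1))\gamma(s)/\mu$.

Theorem~\ref{thm:separation} answers the second question for linear codes. For every prime power $q$ it gives $r$, $\delta$, and a positive relative distance at which linear LRCs are exponentially larger than every linear LRC with disjoint groups. The ratio of the rates can exceed $1.44$ for $q=2$, and it can be $\Omega(q^2/\log^2q)$ for large $q$. For list decoding the ratio is unbounded over each fixed field, and for binary $(3,3)$-LRCs the separation also holds against all nonlinear codes with disjoint groups.

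We do not close the factor $\ln(1/s)$. An upper bound of order $s^2$ for LRCs would imply one for unrestricted codes, by repetition, and that is a long-standing open problem. The minimum-distance separation uses large $r$ and $\delta$, and it compares against linear local codes only.

The converse bounds the size of a code by the spectrum of its second-moment matrix, so it never has to separate the repair groups from one another. Its proof uses the square root of a Gram matrix to define a random walk on the code. We take this device from the pretty good criterion of Alrabiah and Guruswami~\cite{AG}, and apply it with a kernel adapted to the code. The construction shares a small set of heavily repeated symbols among all repair groups. This set is a Nikodym-type set.

Section~\ref{sec:prel} sets up notation and the baseline bounds. Section~\ref{sec:local} proves a local second-moment inequality, and Section~\ref{sec:upper} turns it into rate bounds. Section~\ref{sec:constr} gives the construction and the first main theorem. Section~\ref{sec:comparison} proves the separation from disjoint groups, and Section~\ref{sec:conclusion} lists open problems.

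\section{Preliminaries}\label{sec:prel}

Let $q$ be a prime power and $[n]\triangleq\{1,\dots,n\}$. We write $\pi_T$ for projection onto the coordinates in $T$, $\wt$ and $\ud$ for Hamming weight and distance, and $H_q$ for the $q$-ary entropy function. The norm of a matrix is its Frobenius norm. Set
\[
\theta\triangleq1-\frac1q,\qquad \Rl\triangleq r+\delta-1,\qquad \gamma(s)\triangleq\frac{(q-1)s^2}{2\ln q}.
\]
Constants in asymptotic notation may depend on $q$, except in the expression $\Omega(q^2/\log^2q)$.

\subsection{LRCs and baseline bounds}

\begin{definition}\label{def:lrc}
Let $r\ge1$ and $\delta\ge2$. A code $C\subseteq\F_q^n$ is an \emph{$(r,\delta)$-LRC} if each $i\in[n]$ lies in a \emph{repair group} $T_i\subseteq[n]$ such that $|T_i|\le\Rl$ and distinct words of $\pi_{T_i}(C)$ are at distance at least $\delta$. The groups are \emph{disjoint} if any two of them are equal or do not meet. They are \emph{linear} if each $\pi_{T_i}(C)$ lies in a coset of a linear code whose nonzero words have weight at least $\delta$.
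\end{definition}

Some authors also require $|\pi_{T_i}(C)|\ge2$. Our upper bounds do not need this, and our constructions satisfy it. The groups of a linear code are automatically linear.

The rate of a family of codes with $n\to\infty$ is $\limsup n^{-1}\log_q|C|$. For $0<s<1$, we call the family \emph{$s$-separated} if $\ud(C)\ge\theta(1-s)n$. We call it \emph{$s$-list-decodable} if the number of codewords in a Hamming ball of radius $\theta(1-s)n$ is bounded independently of $n$. For given $(q,r,\delta)$, let
\[
\Rall(s),\qquad\Rlin(s),\qquad\Rdis(s)
\]
be the suprema of the rates of $s$-separated families of, respectively, arbitrary LRCs, linear LRCs, and LRCs with disjoint linear groups. The last class contains all linear LRCs with disjoint groups. Define $\Llin(s)$ and $\Ldis(s)$ in the same way for $s$-list-decodable families.

Deleting constant coordinates preserves all these properties and does not lower the rate. In proofs of upper bounds we may therefore delete them.

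Without locality, the GV bound and the list-decoding capacity both equal
\begin{equation}\label{eq:gv}
1-H_q(\theta(1-s))=(1+O(s))\gamma(s).
\end{equation}
The MRRW bound and its $q$-ary version~\cite{MRRW,Aaltonen} equal $(1+o(1))\gamma(s)\ln(1/s)$ as $s\to0$. The recent improvements for binary codes~\cite{OpenAI,AG} have the same leading term, as one sees by expanding Salmon's formula for the exact Delsarte rate~\cite{Salmon}. Shortening does not change this term either. Removing a fraction $\tau$ of the coordinates adds a fixed multiple of $\tau$ to the bound, so only $\tau=o(s)$ can help, and then the relative distance changes by $o(s)$.

\subsection{Repetition partitions and second moments}

\begin{definition}
A \emph{repetition partition} of $C\subseteq\F_q^n$ is a partition of $[n]$ into classes such that the projection of $C$ onto each class lies in a coset of the span of a word with no zero entry. If the classes have sizes $m_c$, the \emph{index} of the partition is $n^{-1}\sum_cm_c^2$. For a linear code $I$ without zero coordinates, $\nu(I)$ is the index of the partition into classes of proportional columns of a generator matrix.
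\end{definition}

Choose unit vectors $\phi(a)\in\mathbb R^{q-1}$, $a\in\F_q$, with pairwise inner products $-1/(q-1)$. For $x,y\in\F_q^n$ put
\[
u(x)\triangleq(\phi(x_1),\dots,\phi(x_n)),\qquad
\kappa_i(x,y)\triangleq\langle\phi(x_i),\phi(y_i)\rangle=1-\theta^{-1}\mathbf 1_{\{x_i\ne y_i\}}.
\]
Then
\begin{equation}\label{eq:ip}
\langle u(x),u(y)\rangle=n-\ud(x,y)/\theta.
\end{equation}
For a nonempty code $D$, let $x,y$ be independent and uniform on $D$, and let $\Sigma_D\triangleq\E\,u(x)u(x)^{\mathsf T}$. This matrix is positive semidefinite and has trace $n$. Its blocks $\Sigma_D^{ij}=\E\,\phi(x_i)\phi(x_j)^{\mathsf T}$ satisfy
\begin{equation}\label{eq:blocks}
\|\Sigma_D^{ij}\|^2=\E\,\kappa_i\kappa_j,\qquad \|\Sigma_D^{ii}\|^2\ge\frac1{q-1}.
\end{equation}
The inequality holds because $\Sigma_D^{ii}$ has order $q-1$ and trace one.

If $D$ is linear without zero coordinates, then non-proportional coordinates are independent and uniform. In that case $\E\,\kappa_i=0$, and
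\begin{equation}\label{eq:linblocks}
\E\,\kappa_i\kappa_j=\frac1{q-1}\,\mathbf 1_{\{\text{columns $i$ and $j$ are proportional}\}}.
\end{equation}
These two identities also hold with $y$ fixed at $0$.

\section{A local second-moment inequality}\label{sec:local}

Given sets $T_1,\dots,T_n\subseteq[n]$, define the \emph{local energy} of $D$ by
\[
\mathcal E(D)\triangleq\frac{q-1}{n}\sum_{i=1}^n\sum_{j\in T_i}\|\Sigma_D^{ij}\|^2 .
\]
From now on
\[
\mu_0\triangleq\delta-(q-1)(r-1),\qquad \mu\triangleq\max\{1,\mu_0\}.
\]
The next lemma is Plotkin's averaging argument, weighted so that it gives information about one coordinate of a repair group.

\begin{lemma}\label{lem:local}
Let $C$ be an $(r,\delta)$-LRC with groups $T_i$, and let $D\subseteq C$ be nonempty. Then for every $i$,
\begin{equation}\label{eq:pointwise}
(q-1)\sum_{j\in T_i}\|\Sigma_D^{ij}\|^2\ge\frac{\mu_0}{\theta}\Pr[x_i\ne y_i].
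\end{equation}
If $\ud(C)\ge\theta(1-s)n$, then $\mathcal E(D)\ge\mu(1-s)(1-1/|D|)$.
\end{lemma}

\begin{proof}
Put $k\triangleq\sum_{j\in T_i}\kappa_j(x,y)$. Its mean is $\sum_{j\in T_i}\|\E\,\phi(x_j)\|^2\ge0$. If $x_i\ne y_i$, then $x$ and $y$ differ in at least $\delta$ places of $T_i$, so
\[
k\le\Rl-\frac\delta\theta=-\frac{\mu_0}{q-1}.
\]
By~\eqref{eq:blocks},
\[
\sum_{j\in T_i}\|\Sigma_D^{ij}\|^2=\E\,\kappa_ik=\E\,k-\theta^{-1}\E\bigl[\mathbf 1_{\{x_i\ne y_i\}}k\bigr]\ge\frac{\mu_0\Pr[x_i\ne y_i]}{\theta(q-1)}.
\]
This is~\eqref{eq:pointwise}. If $\mu_0\ge1$, sum over $i$ and use
$\sum_i\Pr[x_i\ne y_i]=\E\,\ud(x,y)\ge(1-1/|D|)\theta(1-s)n$.
If $\mu_0<1$, the terms with $j=i$ already give $\mathcal E(D)\ge1$.
\end{proof}

\begin{corollary}\label{cor:mult}
A linear $(r,\delta)$-LRC without zero coordinates has a repetition partition whose classes have sizes between $\mu$ and $2\mu-1$.
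\end{corollary}

\begin{proof}
Take $D=C$, so that $\Pr[x_i\ne y_i]=\theta$. By~\eqref{eq:linblocks} and~\eqref{eq:pointwise}, every class of proportional columns has at least $\mu$ members. Split the large classes.
\end{proof}

A nonlinear LRC need not have any repeated coordinates, and its correlations may be spread over many overlapping groups. The next section shows that large local energy suffices.

\section{The upper bounds}\label{sec:upper}

\subsection{An inequality for the Gaussian kernel}

\begin{lemma}\label{lem:mode}
Let $D$ be a set of size $M$ and let $v:D\to\mathbb R^m$ be injective. Let $S$ be the positive definite square root of the matrix
\[
\Gamma(x,y)\triangleq\exp\bigl(-\tfrac12\|v(x)-v(y)\|^2\bigr),\qquad x,y\in D.
\]
Let $f=v_\ell$ be one coordinate of $v$, and put $p\triangleq M^{-1}\sum_xf(x)^2$. Then
\[
\frac1M\sum_{x,y}S(x,y)^2f(x)f(y)\ge p\cdot\frac{2\sqrt p}{\sqrt{1+4p}}.
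\]
\end{lemma}

\begin{proof}
The Gaussian kernel is positive definite on distinct points, so $\Gamma$ is invertible. For a standard Gaussian vector $z\in\mathbb R^m$, put
\[
\psi_x\triangleq\exp\bigl(\langle v(x),z\rangle-\|v(x)\|^2\bigr),\qquad\chi_x\triangleq(z_\ell-f(x))\psi_x.
\]
Multiplying the density of $z$ by $\psi_x\psi_y$ gives $\Gamma(x,y)$ times the Gaussian density with mean $v(x)+v(y)$ and identity covariance. Hence
\[
\E\,\psi_x\psi_y=\Gamma(x,y),\qquad \E\,\psi_x\chi_y=f(x)\Gamma(x,y),\qquad\E\,\chi_x\chi_y=(1+f(x)f(y))\Gamma(x,y).
\]
With $P\triangleq\operatorname{diag}(f)$, the Gram matrix of these $2M$ functions is
\[
\begin{pmatrix}\Gamma&P\Gamma\\ \Gamma P&\Gamma+P\Gamma P\end{pmatrix}.
\]
Its Schur complement is positive semidefinite. Since $\Gamma$ has unit diagonal, taking traces gives
\begin{equation}\label{eq:schur}
\tr(\Gamma P\Gamma^{-1}P\Gamma)\le\tr\Gamma+\tr(P\Gamma P)=(1+p)M.
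\end{equation}

Write $P=(P_{ab})$ in an orthonormal eigenbasis of $S$, with eigenvalues $\sigma_a>0$. Set
\[
\omega_{ab}\triangleq P_{ab}^2\sigma_a\sigma_b,\qquad c_{ab}\triangleq\frac12\Bigl(\frac{\sigma_a}{\sigma_b}+\frac{\sigma_b}{\sigma_a}\Bigr).
\]
Using the symmetry of $\omega_{ab}$, we obtain
\begin{align*}
\sum\omega_{ab}&=\tr(SPSP)=\sum_{x,y}S(x,y)^2f(x)f(y),\\
\sum\omega_{ab}c_{ab}&=\tr(P\Gamma P)=pM,\\
\sum\omega_{ab}(4c_{ab}^3-3c_{ab})&=\sum P_{ab}^2\sigma_a^4\sigma_b^{-2}=\tr(\Gamma P\Gamma^{-1}P\Gamma).
\end{align*}
So~\eqref{eq:schur} gives $\sum\omega_{ab}c_{ab}^3\le(1+4p)M/4$. The claim now follows from H\"older's inequality
$(\sum\omega_{ab}c_{ab})^3\le(\sum\omega_{ab})^2\sum\omega_{ab}c_{ab}^3$.
\end{proof}

\subsection{The spectral bound}

Put $\Lambda(t)\triangleq(1+t)\ln(1+t)-t\ln t$.

\begin{theorem}\label{thm:spectral}
Fix $0<s<1$, $\nu>0$, $B\ge1$, and $K>0$, and suppose that
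\[
g\triangleq\frac{\nu}{(q-1)(1+B/K)}>sK.
\]
Consider an $s$-separated family of codes $C$, each equipped with sets $T_1,\dots,T_n$ of size at most $B$. Assume that $\mathcal E(D)\ge\nu(1-1/|D|)$ for every nonempty $D\subseteq C$. Then the rate of the family is at most
\[
\frac{q-1}{\ln q}\,\Lambda(t(s)),\qquad\text{where}\quad t(s)\triangleq\frac{s^2g}{4(q-1)(g^2-s^2K^2)}.
\]
\end{theorem}

\begin{proof}
Passing to a subfamily, we may assume that $n^{-1}\ln|C|$ has a positive limit. For $\lambda\ge0$ put
\[
b(\lambda)\triangleq\frac{\lambda}{1+\lambda/K},\qquad h(\lambda)\triangleq\lambda b(\lambda),\qquad F(\lambda)\triangleq\int_0^\lambda b(t)\,dt .
\]
The function $b$ is increasing and $b(\lambda)\le\min\{\lambda,K\}$. Thus $F$ is convex, and $0\le\tr F(\Sigma_D)\le Kn$ for every $D$.

\emph{Step 1: a regular subcode.}
Choose a nonempty $D\subseteq C$ that maximizes $\tr F(\Sigma_D)+\sqrt n\ln|D|$. Write
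\[
M\triangleq|D|,\qquad\Sigma\triangleq\Sigma_D,\qquad G\triangleq\tr h(\Sigma).
\]
Comparison with $C$ gives $\ln M\ge\ln|C|-K\sqrt n$, so it is enough to bound $M$. Let
\[
D'\triangleq\{x\in D:u(x)^{\mathsf T}b(\Sigma)u(x)\ge G+n^{2/3}\}.
\]
The map $X\mapsto\tr F(X)$ is convex on positive semidefinite matrices and has gradient $b(X)$. If $D'$ is nonempty, it follows that
\[
\tr F(\Sigma_{D'})\ge\tr F(\Sigma)+\tr\bigl(b(\Sigma)(\Sigma_{D'}-\Sigma)\bigr)\ge\tr F(\Sigma)+n^{2/3}.
\]
The maximality of $D$ therefore forces
\begin{equation}\label{eq:regular}
|D'|\le e^{-n^{1/6}}M.
\end{equation}

\emph{Step 2: from local energy to the spectrum.}
Let $Z$ be the block matrix with $Z^{ji}=\Sigma^{ji}$ for $j\in T_i$ and $Z^{ji}=0$ otherwise. Then
\[
\tr(Z^{\mathsf T}\Sigma)=\|Z\|^2=\frac{n\,\mathcal E(D)}{q-1}.
\]
The $i$th block column of $Z$ is supported on $T_i$. The principal submatrix of $\Sigma$ on $T_i$ has trace at most $B$, hence largest eigenvalue at most $B$. So $\tr(Z^{\mathsf T}\Sigma Z)\le B\|Z\|^2$. With $W\triangleq \mathrm{Id}+\Sigma/K$, the Cauchy--Schwarz inequality gives
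\[
\|Z\|^4=\bigl(\tr Z^{\mathsf T}\Sigma\bigr)^2\le\tr(Z^{\mathsf T}WZ)\,\tr(\Sigma W^{-1}\Sigma)\le(1+B/K)\|Z\|^2G.
\]
Consequently
\begin{equation}\label{eq:G}
g_n\triangleq G/n\ge g(1-1/M)=g-o(1).
\end{equation}

\emph{Step 3: a lower bound on a trace.}
Fix $s'>s$ with $g>s'K$. For large $n$ define $\alpha>0$ by
\[
\alpha^2\triangleq\frac{s'^2}{4(g_n^2-s'^2K^2)},\qquad\text{so that}\qquad\frac{2\alpha g_n}{\sqrt{1+4\alpha^2K^2}}=s'.
\]
By~\eqref{eq:G}, $\alpha$ is bounded. Let $w_\ell$ be an orthonormal basis of the range of $\Sigma$ consisting of eigenvectors, with eigenvalues $\lambda_\ell>0$. Put
\[
f_\ell(x)\triangleq\langle w_\ell,u(x)\rangle,\qquad v_\ell(x)\triangleq\alpha\sqrt{b(\lambda_\ell)}\,f_\ell(x).
\]
Every $u(x)$ with $x\in D$ lies in the range of $\Sigma$, so $v=(v_\ell)_\ell$ is injective on $D$. Define $\Gamma$ and $S$ as in Lemma~\ref{lem:mode}.

The mean of $f_\ell^2$ is $\lambda_\ell$, and the mean of $v_\ell^2$ is $p_\ell=\alpha^2h(\lambda_\ell)\ge\alpha^2b(\lambda_\ell)^2$. The function $2\sqrt p/\sqrt{1+4p}$ is increasing. Lemma~\ref{lem:mode} thus yields
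\[
\frac1M\sum_{x,y}S(x,y)^2f_\ell(x)f_\ell(y)\ge\lambda_\ell\frac{2\alpha b(\lambda_\ell)}{\sqrt{1+4\alpha^2b(\lambda_\ell)^2}}\ge\frac{2\alpha h(\lambda_\ell)}{\sqrt{1+4\alpha^2K^2}}.
\]
Summing over $\ell$, we get
\[
\sum_{x,y}S(x,y)^2\langle u(x),u(y)\rangle\ge s'nM.
\]
On the other hand, $\sum_yS(x,y)^2=\Gamma(x,x)=1$ and $0\le S(x,x)\le1$. By~\eqref{eq:ip}, $\langle u(x),u(y)\rangle\le sn$ for $x\ne y$. The same sum is therefore at most $snM+n\tr S$, and so
\begin{equation}\label{eq:trS}
\tr S\ge(s'-s)M.
\end{equation}

\emph{Step 4: an upper bound on the same trace.}
The function $a\mapsto a/(a^2-s'^2K^2)$ decreases for $a>s'K$. By~\eqref{eq:G}, every $x\in D\setminus D'$ therefore satisfies
\[
\|v(x)\|^2=\alpha^2u(x)^{\mathsf T}b(\Sigma)u(x)\le(q-1)n\,(t(s')+o(1)).
\]
Fix $t'>t(s')$ and put $J\triangleq\lfloor(q-1)nt'\rfloor$. Write $\Gamma=\Gamma_0+\Gamma_1$, where
\[
\Gamma_0(x,y)\triangleq e^{-(\|v(x)\|^2+\|v(y)\|^2)/2}\sum_{j=0}^J\frac{\langle v(x),v(y)\rangle^j}{j!}
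\]
and $\Gamma_1$ collects the terms with $j>J$. Both matrices are positive semidefinite. Counting monomials gives
\[
\operatorname{rank}\Gamma_0\le\rho\triangleq\binom{(q-1)n+J}{J}\le e^{(q-1)n\Lambda(t')}.
\]
The entry $\Gamma_1(x,x)$ is the probability that a Poisson variable with mean $\|v(x)\|^2$ exceeds $J$. By Chebyshev's inequality it is $o(1)$, uniformly on $D\setminus D'$. Together with~\eqref{eq:regular}, this gives $\tr\Gamma_1=o(M)$.

By Weyl's inequalities, the eigenvalues of $\Gamma$ other than the $\rho$ largest have sum at most $\tr\Gamma_1$. Applying Cauchy--Schwarz to the two sets of eigenvalues separately, we find
\[
\tr S\le\sqrt{\rho M}+\sqrt{M\tr\Gamma_1}=\sqrt{\rho M}+o(M).
\]
With~\eqref{eq:trS}, this shows that $M=O(\rho)$. Finally, let $t'\downarrow t(s')$ and then $s'\downarrow s$.
\end{proof}

\begin{corollary}\label{cor:spectral}
Fix $q$ and let $\nu\ge1/2$. A family as in Theorem~\ref{thm:spectral} has rate at most
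\[
(1+o(1))\,\frac{\gamma(s)}{\nu}\ln\frac{\sqrt\nu}{s},
\]
where $o(1)\to0$ as $sB\to0$, uniformly in $\nu$.
\end{corollary}

\begin{proof}
Take $K=\sqrt{B/s}$. Then $B/K=sK=\sqrt{sB}\to0$, so $g>sK$ and $t(s)=(1+o(1))s^2/(4\nu)$. Now use $\Lambda(t)=(1+o(1))t\ln(1/t)$ as $t\to0$.
\end{proof}

For $\nu=1$ this recovers the leading term of the MRRW bound, which is also the leading term given by the Kabatiansky--Levenshtein bound~\cite{KL} for the spherical code $u(C)$.

\subsection{Codes with repeated coordinates}

\begin{proposition}\label{prop:classes}
Fix $q$. Consider a family of codes with repetition partitions of index at least $\nu\ge1$ and with classes of size at most $B$. As $sB\to0$:
\begin{enumerate}
\item[(i)] if the family is $s$-separated, its rate is at most $(1+o(1))\gamma(s)\ln(\sqrt\nu/s)/\nu$;
\item[(ii)] if the family is $s$-list-decodable, its rate is at most $(1+o(1))\gamma(s)/\nu$.
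\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $T_i$ be the class of $i$. Then $\kappa_j=\kappa_i$ on $C\times C$ for $j\in T_i$. By~\eqref{eq:blocks}, every nonempty subcode has local energy at least $\nu$. Apply Corollary~\ref{cor:spectral}.

(ii) After a translation, $C$ lies in the direct sum $U$ of the one-dimensional codes carried by the classes. Fix $s'>s$ with $s'B\le1/2$, and put $\zeta\triangleq s'n/\sum_cm_c^2\le s'$. Choose $e\in U$ independently on each class: on class $c$, take zero with probability $\zeta m_c$, and otherwise take a uniform word of the one-dimensional code. Then $\E\,\wt(e)=\theta(1-s')n$. By~\eqref{eq:gv}, the base-$q$ entropy $H(e)$ satisfies
\[
\log_q|U|-H(e)=\sum_c\bigl(1-H_q(\theta(1-\zeta m_c))\bigr)\le(1+O(s'B))\,\frac{\gamma(s')\,n}{\nu}.
\]
Both the weight and the log-probability of $e$ have variance $O(n)$. By Chebyshev's inequality, $U$ thus contains at least $q^{H(e)-o(n)}$ words of weight at most $\theta(1-s)n$. Averaging over centers in $U$, we find a ball of this radius with at least $|C|\,q^{H(e)-o(n)}/|U|$ codewords. This number is bounded. Letting $s'\downarrow s$ proves the claim.
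\end{proof}

\section{The construction}\label{sec:constr}

\subsection{Random subcodes of a direct sum}

The next lemma is the standard random-coding argument, with the list-size estimate of Zyablov and Pinsker~\cite{ZP}. When the inner code is a single local code, it is the method behind the GV-type bounds of~\cite{CM,TBF,BTV}.

\begin{lemma}\label{lem:concat}
Let $I$ be a linear $(r,\delta)$-LRC of length $N$ without zero coordinates. Put $Y\triangleq N-\wt(x)/\theta$, where $x$ is uniform on $I$. For every $\tau>0$, both $\Rlin(s)$ and $\Llin(s)$ are at least
\[
E\triangleq\frac{1}{\ln q}\Bigl(\tau s-\frac1N\ln\E\,e^{\tau Y}\Bigr).
\]
In particular, they are at least
\begin{equation}\label{eq:concat}
\bigl(2-e^{(q-1)sN}\bigr)\frac{\gamma(s)}{\nu(I)}.
\end{equation}
If $I$ has disjoint groups, the same bounds hold for $\Rdis(s)$ and $\Ldis(s)$.
\end{lemma}

\begin{proof}
We may assume $E>0$. Let $A$ be the direct sum of $n/N$ copies of $I$, let $x$ be uniform on $A$, and fix $y\in\F_q^n$. Each factor $e^{\tau\kappa_i(x,y)}$ has the form $c+c'\mathbf 1_{\{x_i=y_i\}}$ with $c,c'>0$. Since $A$ is linear, $\Pr[\pi_T(x)=\pi_T(y)]\le\Pr[\pi_T(x)=0]$ for every $T$. Expanding the product over $i$, we get
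\[
\E\,e^{\tau\langle u(x),u(y)\rangle}\le(\E\,e^{\tau Y})^{n/N}.
\]
By~\eqref{eq:ip} and Markov's inequality, $\Pr[\ud(x,y)\le\theta(1-s)n]\le q^{-nE}$.

Fix $0<\eta<E$, put $k\triangleq\lfloor(E-\eta)n\rfloor$, and let $C$ be the image of a uniformly random linear map $\F_q^k\to A$. The probability that some nonzero message is sent to a word of weight at most $\theta(1-s)n$ is at most $q^{-\eta n}$. The probability that $C$ has a zero coordinate is at most $nq^{-k}$.

Fix an integer $a>1/\eta$. A ball with more than $q^{a-1}$ codewords contains the images of $a$ linearly independent messages, and such images are independent and uniform on $A$. The probability that this happens for some ball of radius $\theta(1-s)n$ is at most $q^nq^{ka}q^{-nEa}=o(1)$. Hence there is a family of rate $E-\eta$ that is $s$-separated and $s$-list-decodable. It inherits the repair groups of $A$.

For~\eqref{eq:concat}, note that $|Y|\le N$ and $\E\,Y=0$, and that $\E\,Y^2=\nu(I)N/(q-1)$ by~\eqref{eq:linblocks}. The inequality $e^z\le1+z+z^2e^{|z|}/2$ gives
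\[
\ln\E\,e^{\tau Y}\le\frac{\tau^2e^{\tau N}\nu(I)N}{2(q-1)}.
\]
Take $\tau=(q-1)s/\nu(I)$ and use $\nu(I)\ge1$.
\end{proof}

It remains to make $\nu(I)$ small. The following example shows how overlap helps.

\begin{example}\label{ex:33}
Let $q=2$ and $r=\delta=3$. Take $w\ge2$ information bits, store each of them twice, and store the sum of each pair once. The coordinates $(a,a,b,b,a+b)$ carry a $[5,2,3]$ code, and these sets cover all coordinates. The resulting $(3,3)$-LRC has
\[
\nu(I)=\frac{4w+\binom w2}{2w+\binom w2}=\frac{w+7}{w+3}.
\]
For $w=2$ there is one group, and $\nu(I)=9/5$. As $w$ grows, each repeated bit serves more groups, and $\nu(I)\to1$.
\end{example}

\subsection{Inner codes from Nikodym-type sets}

Over a larger field, the local code of Example~\ref{ex:33} becomes a projective line with $q$ heavily repeated points and one light point. We need a small set of heavy points that completes a line through every light point. The link between such Nikodym-type sets and local decoding is well known; see~\cite{GKS}. Our set is a product of images of two-to-one maps, in the manner of the Kakeya-type constructions in~\cite{KLSS}. Put
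\[
\beta\triangleq\lceil q/2\rceil/q\le2/3.
\]

\begin{lemma}\label{lem:inner}
Suppose that $2\le\delta\le q(r-1)$. Let $a\ge1$. Put $a'=0$ for odd $q$ and $a'=\lceil a/\log_2q\rceil$ for even $q$. Then there is a linear $(r,\delta)$-LRC $I$ without zero coordinates, of length $N$, such that
\[
\nu(I)\le\mu+q\Rl^2\beta^a,\qquad\Rl\le N\le(\mu+q\Rl\beta^a)\,q^{a+a'}.
\]
\end{lemma}

\begin{proof}
Let $V\triangleq\F_q^{a+a'}$ and $f(p)\triangleq(p_1^2,\dots,p_a^2,0,\dots,0)$. In the projective space of $V\oplus\F_q$, consider the sets of points
\begin{align*}
\mathcal A&\triangleq\{(p:1):p\in V\},\\
\mathcal H&\triangleq\{(p+tf(p):1):p\in V,\ t\in\F_q^*\}\cup\{(f(p):0):p\in V,\ f(p)\ne0\}.
\end{align*}
For $t\ne0$, the map $z\mapsto z+tz^2$ on $\F_q$ is invariant under the involution $z\mapsto-1/t-z$, which has at most one fixed point. So it takes at most $\beta q$ values. Also $|f(V)|\le\beta^a|V|$. Indeed, for odd $q$ there are $\beta q$ squares, and for even $q$ we have $q^{a'}\ge2^a$. Hence
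\[
|\mathcal H|\le q\beta^a|V|.
\]
If $(p:1)\notin\mathcal H$, then $f(p)\ne0$. The line through $(p:1)$ and $(f(p):0)$ then has its other $q$ points in $\mathcal H$.

Let $I$ be generated by the matrix whose columns represent each point of $\mathcal H$ exactly $\Rl$ times and each point of $\mathcal A\setminus\mathcal H$ exactly $\mu$ times. The bounds on $N$ are immediate. Since $N\ge|V|$ and $\sum_cm_c^2\le\mu N+\Rl^2|\mathcal H|$, the bound on $\nu(I)$ follows too.

A coordinate belonging to a point of $\mathcal H$ is repaired by a group of $\delta$ copies. For a point of $\mathcal A\setminus\mathcal H$, take its $\mu$ copies together with $r-1$ copies of each of the other $q$ points of its line. The hypothesis on $\delta$ gives $\mu\le r-1$. A nonzero word of this projection vanishes at exactly one point of the line. The projection thus has length $q(r-1)+\mu$ and distance at least
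\[
\delta'\triangleq(q-1)(r-1)+\mu\ge\delta.
\]
Since $\delta'-\delta\le q(r-1)$, we may remove $\delta'-\delta$ of the coordinates that belong to $\mathcal H$. This leaves a group of size $\Rl$ and distance at least $\delta$.
\end{proof}

\subsection{The price of locality}

\begin{theorem}\label{thm:main}
Fix $q$, $r$, and $\delta$ with $2\le\delta\le q(r-1)$, and let $\mu=\max\{1,\delta-(q-1)(r-1)\}$. As $s\to0$,
\[
(1-o(1))\frac{\gamma(s)}{\mu}\le\Rlin(s)\le\Rall(s)\le(1+o(1))\frac{\gamma(s)\ln(1/s)}{\mu},
\]
and
\[
\Llin(s)=(1+o(1))\frac{\gamma(s)}{\mu}.
\]
\end{theorem}

\begin{proof}
Fix $a$ and apply~\eqref{eq:concat} to the code of Lemma~\ref{lem:inner}. As $s\to0$, the lower limits of $\Rlin(s)/\gamma(s)$ and $\Llin(s)/\gamma(s)$ are at least $1/(\mu+q\Rl^2\beta^a)$. Letting $a\to\infty$ gives both lower bounds.

The upper bound on $\Rall(s)$ follows from Lemma~\ref{lem:local} and Corollary~\ref{cor:spectral}, with $B=\Rl$ and $\nu=\mu(1-s)$. The upper bound on $\Llin(s)$ follows from Corollary~\ref{cor:mult} and Proposition~\ref{prop:classes}(ii).
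\end{proof}

\begin{remark}
Suppose instead that $\delta>q(r-1)$. A two-dimensional code of distance $\delta$ has length at least $\delta(q+1)/q>\Rl$, so all linear local codes have dimension at most one. Every nonzero coordinate of a linear LRC is then repeated at least $\delta$ times. By Proposition~\ref{prop:classes} and Lemma~\ref{lem:concat}, the bounds on $\Rlin$ and $\Llin$ hold with $\delta$ in place of $\mu$. The upper bound on $\Rall$ remains valid as stated, and in this range $\mu>\delta/q$.
\end{remark}

\section{Comparison with disjoint repair groups}\label{sec:comparison}

Let $\nu^*=\nu^*(q,r,\delta)$ be the minimum of $\nu(I)$ over all linear codes $I$ without zero coordinates that have length at most $\Rl$ and distance at least $\delta$. For disjoint linear groups, this constant takes the place of $\mu$.

\begin{proposition}\label{prop:disjoint}
Fix $q$, and let $1\le\nu\le\nu^*$. As $s\Rl\to0$,
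\[
(1-o(1))\frac{\gamma(s)}{\nu^*}\le\Rdis(s)\le(1+o(1))\frac{\gamma(s)}{\nu}\ln\frac{\sqrt\nu}{s},
\qquad
\Ldis(s)=(1+o(1))\frac{\gamma(s)}{\nu^*}.
\]
\end{proposition}

\begin{proof}
For the lower bounds, apply~\eqref{eq:concat} to a code attaining $\nu^*$. For the upper bounds, delete the zero coordinates of the linear local codes, and split each group into the classes of proportional columns of its local code. This is a repetition partition of index at least $\nu^*$, with classes of size at most $\Rl$. Apply Proposition~\ref{prop:classes}.
\end{proof}

The exponent $E$ of Lemma~\ref{lem:concat} for a single linear local code is a lower bound on $\Ldis(s)$. So the GV-type bounds built from linear local codes are at most $(1+o(1))\gamma(s)/\nu^*$, and Theorem~\ref{thm:main} improves them by the factor $\nu^*/\mu$. Table~\ref{tab:small} lists small cases. In each row the Griesmer bound limits the local dimension to two, which makes $\nu^*$ easy to compute.

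\begin{table}[H]
\centering
\caption{The first-order price of locality with arbitrary groups ($\mu$) and with disjoint linear groups ($\nu^*$).}
\label{tab:small}
\begin{tabular}{ccc|cc}
\toprule
$q$&$r$&$\delta$&$\mu$&$\nu^*$\\
\midrule
2&3&3&1&$9/5$\\
2&3&4&2&2\\
2&4&5&2&$11/4$\\
2&5&5&1&$11/4$\\
3&3&5&1&$13/7$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Separation for list decoding}

The ratio $\nu^*/\mu$ is unbounded over every field.

\begin{lemma}\label{lem:griesmer}
For $j\ge1$ put
\begin{equation}\label{eq:params}
k\triangleq q^j+1,\qquad r\triangleq q^{k+j}+1,\qquad\delta\triangleq(q-1)q^{k+j}+1.
\end{equation}
Then $\delta\le q(r-1)$, $\mu=1$, and $\nu^*\ge\nu_j\triangleq(q-1)q^{j+1}$.
\end{lemma}

\begin{proof}
The first two claims are immediate. By the Griesmer bound, a linear code of dimension at least $k+1$ and distance at least $\delta$ has length at least
\[
\delta+\sum_{i=1}^k\Bigl\lceil\frac{\delta}{q^i}\Bigr\rceil
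=\delta+\sum_{i=1}^k\bigl((q-1)q^{k+j-i}+1\bigr)
=\delta+q^{k+j}-q^j+k=\delta+r>\Rl .
\]
So a code $I$ in the definition of $\nu^*$ has dimension $k'\le k$. It has at most $P\triangleq(q^{k'}-1)/(q-1)$ classes of proportional columns. Averaging the weights of its nonzero words shows that its length $N$ is at least $\delta P/q^{k'-1}$. By Cauchy--Schwarz,
\[
\nu(I)\ge\frac NP\ge\frac{\delta}{q^{k-1}}>(q-1)q^{j+1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:list}
If $2\le\delta\le q(r-1)$, then $\Llin(s)/\Ldis(s)\to\nu^*/\mu$ as $s\to0$. For each fixed $q$, this limit takes arbitrarily large values. For $(q,r,\delta)=(2,3,3)$ it equals $9/5$, and in this case $\Rdis$ and $\Ldis$ account for all LRCs with disjoint groups, linear or not.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{thm:main}, Proposition~\ref{prop:disjoint}, and Lemma~\ref{lem:griesmer}. For the last, consider a binary code of length at most $5$ and distance at least $3$. If it has at most two words, it is a coset of a linear code of dimension at most one.

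Otherwise, take three of its words. Each coordinate contributes $0$ or $2$ to the sum of their three distances. This sum is at least $9$, so the length is $5$ and the distances are $3,3,4$. After a translation and a permutation, the words are $00000$, $11100$, and $00111$. The only word at distance at least $3$ from all of them is $11011$. The code thus lies in a coset of the $[5,2,3]$ code.

Hence all repair groups are linear. The $[5,2,3]$ code has $\nu=9/5$, and the one-dimensional local codes have $\nu\ge3$.
\end{proof}

\subsection{Separation for minimum distance}

For minimum distance, a large ratio $\nu^*/\mu$ is not enough, because the upper bound on $\Rdis(s)$ loses a factor $\ln(1/s)$. The overlapping construction must be effective while this logarithm is still smaller than $\nu^*$. Define
\[
c_q\triangleq
\begin{cases}
1/\ln2,&q=2,\\[4pt]
\dfrac{q(q-1)\ln\frac{2q}{q+1}}{2\ln^2q},&q\text{ odd},\\[12pt]
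\dfrac{q(q-1)\ln2}{2\ln q\,\ln(2q)},&q\ge4\text{ even}.
\end{cases}
\]
Then $c_2=c_4=1.442\ldots$ and $c_3=1.007\ldots$. For $q\ge5$ we have $c_q\ge q(q-1)/(5\ln^2q)>1$. So $c_q>1$ for all $q$, and $c_q=\Omega(q^2/\log^2q)$.

\begin{theorem}\label{thm:separation}
For every prime power $q$ and every $\eta>0$, there are $r$, $\delta$, and $s\in(0,1)$ such that $\Rdis(s)>0$ and
\[
\Rlin(s)\ge(c_q-\eta)\,\Rdis(s).
\]
In particular, over every finite field there is a family of linear $(r,\delta)$-LRCs of positive relative distance whose rate exceeds that of every family of linear $(r,\delta)$-LRCs with disjoint repair groups and the same relative distance.
\end{theorem}

\begin{proof}
Take $r$ and $\delta$ from~\eqref{eq:params}, and let $j\to\infty$ with $q$ fixed. Both $\ln\Rl$ and $\ln\delta$ equal $(1+o(1))q^j\ln q$. We will choose $s=s_j$ so that
\begin{equation}\label{eq:goal}
s\Rl\to0,\qquad\Rlin(s)\ge(1-o(1))\gamma(s),\qquad\ln\frac1s\le(1+o(1))\frac{\nu_j}{c_q}.
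\end{equation}
Since $\ln\nu_j=o(\nu_j)$, Proposition~\ref{prop:disjoint} with $\nu=\nu_j$ then gives $0<\Rdis(s)\le(1+o(1))\gamma(s)/c_q$, which proves the theorem.

\emph{The case $q\ge3$.}
Use Lemma~\ref{lem:inner} with
\[
a\triangleq\Bigl\lceil\frac{\ln(qj\Rl^2)}{\ln(1/\beta)}\Bigr\rceil=(2+o(1))\frac{q^j\ln q}{\ln(1/\beta)}.
\]
It gives a code with $\nu(I)\le1+1/j$ and $\Rl\le N\le2q^{a+a'}$. Put $s\triangleq1/(jN)$. Then $s\Rl\le1/j$, and~\eqref{eq:concat} gives the second condition in~\eqref{eq:goal}.

Let $q'=q$ for odd $q$ and $q'=2q$ for even $q$. Then $(a+a')\ln q=a\ln q'+O(1)$, and so
\[
\ln\frac1s\le(2+o(1))\frac{q^j\ln q\,\ln q'}{\ln(1/\beta)}=(1+o(1))\frac{\nu_j}{c_q}.
\]

\emph{The case $q=2$.}
Here $r=\delta$, and we use a variant of Example~\ref{ex:33}. Put $w\triangleq j\delta^2$. Let $I$ have information bits $a_1,\dots,a_w,b_1,\dots,b_w$. Store each of them $\delta$ times, and store each sum $a_i+b_l$ once, so that $N=w^2+2\delta w$.

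An information bit is repaired by its copies. The sum $a_i+b_l$ forms a group with $\delta-1$ copies of $a_i$ and $\delta-1$ copies of $b_l$. This group has size $2\delta-1=\Rl$, and its nonzero weights are $\delta$, $\delta$, and $2\delta-2$. Thus $I$ is an $(r,\delta)$-LRC.

With $X\triangleq\sum_i(-1)^{a_i}$ and $X'\triangleq\sum_l(-1)^{b_l}$, the variable of Lemma~\ref{lem:concat} is
\[
Y=XX'+\delta(X+X').
\]
The power series of $e^{\tau Y}$ in $X$ and $X'$ has nonnegative coefficients. The moments of $X$ and $X'$ are nonnegative and at most those of a centered Gaussian variable of variance $w$. We may therefore bound $\E\,e^{\tau Y}$ by replacing $X$ and $X'$ with independent Gaussian variables. In the coordinates $(X\pm X')/\sqrt2$ the resulting integral factors, and for $\tau w<1$ we get
\[
\E\,e^{\tau Y}\le(1-\tau^2w^2)^{-1/2}\exp\Bigl(\frac{\tau^2\delta^2w}{1-\tau w}\Bigr).
\]
Take $\tau=s\triangleq1/(jw)$. Then $\tau w=\delta^2/w=1/j$, so
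\[
\ln\E\,e^{\tau Y}\le(1+o(1))\frac{s^2N}{2}.
\]
Lemma~\ref{lem:concat} gives $\Rlin(s)\ge(1-o(1))s^2/(2\ln2)=(1-o(1))\gamma(s)$. Finally, $s\Rl\to0$ and
\[
\ln\frac1s=(2+o(1))\ln\delta=(1+o(1))\,2^{j+1}\ln2=(1+o(1))\frac{\nu_j}{c_2}.
\]
This verifies~\eqref{eq:goal}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $2\le\delta\le q(r-1)$, the low-rate behavior of general $(r,\delta)$-LRCs is now known as precisely as that of unrestricted codes, with both classical bounds divided by $\mu=\max\{1,\delta-(q-1)(r-1)\}$. Linear codes reach this constant by sharing repeated symbols among many repair groups. Disjointness is therefore a real restriction, and an upper bound proved for linear LRCs with disjoint groups can fail by an exponential factor for general linear LRCs.

Three problems remain. First, we do not know whether the minimum-distance separation holds against nonlinear local codes. Second, we have determined the low-rate list-decoding capacity for linear LRCs, and it is natural to ask whether nonlinear LRCs obey the same formula. Third, for $\delta=2$ and $r\ge2$ we have $\mu=\nu^*=1$, so any gain from overlap in that case would have to appear beyond the first order studied here.

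\end{document}
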